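\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amssymb}
\usepackage{microtype}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Aut}{Aut}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\Cyc}[1]{\mathrm C_{#1}}

\title[Greedy four-color reconstruction]{Greedy four-color reconstruction of groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\raggedbottom

\begin{abstract}
Label the edge between two elements $x,y$ of a group by the set
$\{xy^{-1},yx^{-1}\}$. Sutherland proved that, in every group, these labels
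can be merged into four colors without creating a new symmetry, and that
three colors do not always suffice. His construction branches according to
element orders, conjugation actions and the subgroup generated by
involutions. We give a short, self-contained proof that uses none of this
structure. The main observation is that, once the inverse pairs of a
generating set have been recognized, one greedily chosen bit per inverse
pair identifies all the others.
\end{abstract}
\maketitle

\section{Introduction}
Let $G$ be a group of any cardinality, with identity $e$. The
\emph{inverse pair} of $g\in G$ is the set $[g]=\{g,g^{-1}\}$, of size one
or two. By a \emph{coloring} of $G$ we always mean a map $C$ on
$G\setminus\{e\}$ that is constant on inverse pairs. It gives the edge
$\{x,y\}$ of the complete graph on $G$ the color $C(xy^{-1})$, and
$\Aut_C(G)$ denotes the group of permutations of $G$ that preserve the color
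of every edge. For every $C$, this group contains
\[
 \Xi(G)=\{F\in\Sym(G):[F(x)F(y)^{-1}]=[xy^{-1}]\text{ for all }x,y\in G\},
\]
which in turn contains the right translations. Call $C$ \emph{exact} if
$\Aut_C(G)=\Xi(G)$. We give a new proof of the following theorem of
Sutherland \cite[Theorem~1.1]{FC}.

\begin{theorem}[Sharp four-color realization]\label{thm:main}
For every group $G$ there is an exact coloring
$C:G\setminus\{e\}\to\{1,2,3,4\}$. Neither $\Cyc{2}^3$ nor $\Cyc{3}^2$ has an
exact coloring with fewer than four colors.

In metric terms, $\Xi(G)$ is the isometry group of a right-invariant metric
on $G$ with at most five values, zero included, and five cannot be lowered in
general. Any four distinct numbers in $[1,2]$ can serve as the nonzero
distances, and the metric is then bounded, uniformly discrete and complete.
\end{theorem}

\begin{example}[The square lattice]\label{ex:lattice}
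In $\Z^2$, give $\pm(1,0)$ color $3$ and $\pm(0,1)$ color $4$. A permutation
that fixes the origin and preserves these two colors has the form
$(m,n)\mapsto(\pm m,\pm n)$. Now give $\pm(1,1)$ color $1$ and all remaining
nonzero vectors color $2$. This forces the two signs to agree, so the
coloring is exact.
\end{example}

\subsection*{Idea of the proof}
Call a subset of $G$ \emph{visible} if it is invariant under the stabilizer
of $e$ in $\Aut_C(G)$. We must make every inverse pair visible. Products of
visible sets are visible, but $[a][b]$ may meet as many as four inverse
pairs. Lemma~\ref{lem:key} shows that marking one well-chosen pair among
them separates them all, as in Example~\ref{ex:lattice}. Repeating this step
carries visibility from a generating set to the whole group at the cost of
one marked set, that is, one bit of the color (Lemma~\ref{lem:greedy}).

It remains to make the inverse pairs of some generating set visible. Two
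generators can simply receive the two spare colors. Three irredundant
generators are separated by a degree count, and further ones are added by
induction. If $G$ is not finitely generated, the spare bit records parity
along a chain of subgroups, and the generators are the places where this
record is wrong.

\subsection*{Related work}
\paragraph{Earlier proofs.}
The proof in \cite[Section~4 and Appendix~A]{FC} divides groups into eight
classes and takes some thirty lemmas and theorems. It uses rigid patterns on
cosets of cyclic subgroups, quadratic maps over $\F_2$, and separate
constructions for abelian groups, generalized dicyclic groups and groups with
small element orders. The upper bound can also be assembled, as in
\cite[Section~6]{FC}, from the solution of Watkins's conjecture for infinite
groups \cite{Watkins}, the classification of finite Cayley indices \cite{MT},
and computer certificates for 24 groups. Grech and Kisielewicz \cite{GK} had
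earlier obtained the bound four for finite abelian permutation groups, along
with the extremal example $\Cyc{2}^3$. The group $\Xi(G)$ is determined in
\cite{BDS,LS}; we do not need to know what it is.

\paragraph{Borrowed ideas.}
The closure properties of visible sets belong to Schur's method
\cite[Chapter~IV]{Wielandt}. Greedy labeling of product sets, there also
called boxes, is used for finite coherent configurations in
\cite[Sections~2.3 and~3]{FC}, with as many labels as a box can have members.
The new point is Lemma~\ref{lem:key}, which makes two labels sufficient in
every group. Irredundant generating sets and degree counts in the
neighborhood of $e$ are standard tools for regular representations; see
\cite{Babai,LSinf}. Alternating bits along a well-ordered subgroup chain, and
the recovery of the chain from them, come from \cite{Reflection} and
\cite[Section~2.2]{FC}. Perturbing those bits on boundedly many elements of
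each layer is a device of \cite{Watkins}, where the bottom of the chain
carries a specially constructed rigid graph; here a clique test suffices.
The metric encoding and the linear maps used for sharpness are those of
\cite{FC}, although we find the map for $\Cyc{2}^3$ by a dimension count.

\subsection*{Consequences and organization}
The classification of natural groups in \cite[Theorem~1.4]{FC} uses the
four-color construction only through its statement, so the present proof can
be substituted there. We do not revisit the exact minima for individual
groups or the independent results of \cite{FC} on coherent configurations.
Section~\ref{sec:tools} proves the greedy lemma, Section~\ref{sec:colorings}
constructs the colorings, and Section~\ref{sec:sharp} proves the lower bounds
and finishes the proof of Theorem~\ref{thm:main}.

\subsection*{Notation, conventions and dependencies}
We write $C_i=C^{-1}(i)$ for a color class and $\Cyc{m}$ for a cyclic group
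of order $m$. For $X,Y\subseteq G$, put $XY=\{xy:x\in X,\ y\in Y\}$, and call
$X$ \emph{symmetric} if $X=X^{-1}$. A \emph{rooted symmetry} is an element of
$\Aut_C(G)$ fixing $e$. The proof uses the axiom of choice, but no cited
result and no computation.

\section{Visibility, keys and completion}\label{sec:tools}

\subsection{Visible sets}
Fix a coloring $C$. As above, $X\subseteq G$ is \emph{visible} if $F(X)=X$ for
every rooted symmetry $F$. A symmetric set is \emph{resolved} if each inverse
pair in it is visible.

\begin{lemma}[Closure properties]\label{lem:visible}
The set $\{e\}$ and the color classes are visible. Visible sets are closed
under complements, arbitrary unions and intersections, inverses, products,
and passage to the generated subgroup. The coloring is exact if and only if
$G$ is resolved.
\end{lemma}

\begin{proof}
The first assertion and the set-theoretic operations are immediate. We claim
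that $X$ is visible exactly when $\Aut_C(G)$ preserves the relation
$\widehat X=\{(x,y):xy^{-1}\in X\}$. Taking $y=e$ gives one direction. For the
other, let $F\in\Aut_C(G)$ and $y\in G$. The map $g\mapsto F(gy)F(y)^{-1}$ is
$F$ composed with two right translations. It is therefore a rooted symmetry,
and it sends $xy^{-1}$ to $F(x)F(y)^{-1}$. This proves the claim.

Now $\widehat{X^{-1}}$ is the transpose of $\widehat X$, and $\widehat{XY}$ is
the composite of $\widehat X$ and $\widehat Y$. This handles inverses and
products, and hence generated subgroups. Finally, $\Xi(G)$ is by definition
the group preserving $\widehat X$ for every inverse pair $X$.
\end{proof}

We use this lemma from now on without comment.

\subsection{One bit resolves all products}
For $a,b\in G$, define the \emph{box}
\[
 Q(a,b)=[a][b]\cup[b][a]=\bigcup_{i,j\in\{1,-1\}}[a^ib^j].
\]

\begin{lemma}[Every box has a key]\label{lem:key}
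For all $a,b\in G$ there is an inverse pair $P(a,b)\subseteq Q(a,b)$, called
the \emph{key}, with the following property. For any coloring in which $[a]$,
$[b]$ and $P(a,b)$ are visible, $Q(a,b)$ is resolved.
\end{lemma}

\begin{proof}
The box is visible whenever $[a]$ and $[b]$ are. If it consists of at most
two inverse pairs, any one of them is therefore a key.

Otherwise the map $(i,j)\mapsto[a^ib^j]$ takes at least three values on its
four arguments, so it takes some value $P$ exactly once. Replacing $a$ or $b$
by its inverse if necessary, we may assume that $a^ib^j\in P$ holds precisely
for $i=j=1$. Then
\[
 [a]\cap P[b]=\{a\},\qquad [b]\cap[a]P=\{b\}.
\]
If $[a]$, $[b]$ and $P$ are visible, it follows that $\{a\}$ and $\{b\}$ are
visible, and hence so is every $[a^ib^j]$.
\end{proof}

\begin{lemma}[Greedy marking]\label{lem:greedy}
Let $K$ be a symmetric generating set of $G$. There is a symmetric set
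$M\subseteq G\setminus(K\cup\{e\})$ such that every coloring in which $K$ is
resolved and $M$ is visible is exact.
\end{lemma}

\begin{proof}
Build an increasing chain of symmetric sets, starting from $K_0=K\cup\{e\}$
and taking unions at limit ordinals. If $K_\xi\neq G$, then $K_\xi$ is not a
subgroup, so there are $a_\xi,b_\xi\in K_\xi$ with $a_\xi b_\xi\notin K_\xi$.
Put
\[
 K_{\xi+1}=K_\xi\cup Q(a_\xi,b_\xi),\qquad
 M_\xi=P(a_\xi,b_\xi)\setminus K_\xi .
\]
The chain grows strictly until it reaches $G$. Let $M=\bigcup_\xi M_\xi$.

Consider a coloring in which $K$ is resolved and $M$ is visible. We show by
induction that every $K_\xi$ is resolved; only successor steps need an
argument. If $K_\xi$ is resolved, then $[a_\xi]$, $[b_\xi]$, $K_\xi$ and
$K_{\xi+1}$ are visible, and so is $M_\xi=M\cap(K_{\xi+1}\setminus K_\xi)$. The
key $P(a_\xi,b_\xi)$ either lies in $K_\xi$ or equals $M_\xi$, so it is
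visible. By Lemma~\ref{lem:key}, $K_{\xi+1}$ is resolved.
\end{proof}

Suppose that colors in $\{1,2,3,4\}$ have been assigned to the nonidentity
inverse pairs of such a set $K$. The \emph{completion} of this assignment
gives color $1$ to $M$ and color $2$ to all other elements outside
$K\cup\{e\}$.

\begin{corollary}[Completion]\label{cor:completion}
If $K$ is resolved in the completion, then the completion is exact.
\end{corollary}

\begin{proof}
The set $M=C_1\setminus K$ is visible, so Lemma~\ref{lem:greedy} applies.
\end{proof}

\section{Four-color realization}\label{sec:colorings}

\subsection{Finitely generated groups}
A generating set is \emph{irredundant} if none of its members lies in the
subgroup generated by the others. Irredundance will keep boxes apart, because
\begin{equation}\label{eq:box}
 g\in Q(a,b)\quad\Longrightarrow\quad
 \langle a,g\rangle=\langle g,b\rangle=\langle a,b\rangle.
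\end{equation}

\begin{lemma}[Three generators]\label{lem:three}
If $x_1,x_2,x_3$ generate $G$ irredundantly, then $G$ has an exact coloring
with values in $\{1,2,3,4\}$ in which one color class generates $G$.
\end{lemma}

\begin{proof}
Read the indices and the colors $1,2,3$ modulo three. Put
\[
 S=[x_1]\cup[x_2]\cup[x_3],\qquad
 Q_i=Q(x_{i+1},x_{i+2}),\qquad P_i=P(x_{i+1},x_{i+2}).
\]
By \eqref{eq:box} and irredundance, $Q_i$ misses both
$\langle x_i,x_{i+1}\rangle$ and $\langle x_i,x_{i+2}\rangle$. Thus the three
boxes are pairwise disjoint and contain no power of a generator. The set
$K=S\cup SS$ is the union of $\{e\}$, $S$, the boxes $Q_i$ and the pairs
$[x_i^2]$. On $K\setminus\{e\}$ put
\[
 C(g)=\begin{cases}
 4,&g\in S,\\
 i+1,&g\in P_i,\\
 i+2,&g\in Q_i\setminus P_i,\\
 3,&\text{otherwise},
 \end{cases}
\]
and pass to the completion. Then $C_4=S$ is visible and generates $G$. Note
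that $Q_i$ contains the color $i+1$ and omits the color $i$.

\emph{One generator pair is visible.}
For $i\in\{1,2\}$, let $\Gamma_i$ be the graph on $S$ in which $s,t$ are
adjacent when $st^{-1}\in C_i$. It has an edge, since
$P_{i-1}\subseteq C_i$. Color $i$ occurs neither in $Q_i$ nor on the square
of a generator, so $\Gamma_i$ is bipartite with sides $[x_i]$ and
$S\setminus[x_i]$. Both sides are symmetric. Hence the function
\[
 f_i(s)=\deg_{\Gamma_i}(s)+\deg_{\Gamma_i}(s^{-1})
\]
has the same positive sum on each side, namely twice the number of edges. If
$f_i$ is constant, $[x_i]$ therefore contains exactly half of $S$. This cannot
happen for both $i=1$ and $i=2$, because $[x_3]$ is nonempty.

Choose $i$ with $f_i$ nonconstant. Since $f_i$ is constant on each of the
three pairs, one of its level sets is a single pair $[x_k]$. Rooted
symmetries induce automorphisms of $\Gamma_i$, so the set $S_m$ of vertices of
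degree $m$ is visible. Each level set of $f_i$ is a union of sets
$S_m\cap S_{m'}^{-1}$. Thus $[x_k]$ is visible.

\emph{The set $K$ is resolved.}
Color $k+2$ occurs in $Q_{k+1}=Q(x_{k+2},x_k)$ but not in
$Q_{k+2}=Q(x_k,x_{k+1})$. The visible set
\[
 Y=(S\setminus[x_k])\cap C_{k+2}[x_k]
\]
is therefore a nonempty subset of $[x_{k+2}]$. So $[x_{k+2}]=Y\cup Y^{-1}$ is
visible, and then so is the remaining pair of $S$. For each $j$, the pair
$[x_j^2]$ is visible because $[x_j][x_j]=\{e\}\cup[x_j^2]$. The key
$P_j=Q_j\cap C_{j+1}$ is visible too, so $Q_j$ is resolved. Now apply
Corollary~\ref{cor:completion}.
\end{proof}

\begin{proposition}[Finitely many generators]\label{prop:fg}
Every finitely generated group has an exact coloring with values in
$\{1,2,3,4\}$.
\end{proposition}

\begin{proof}
Let $x_1,\dots,x_n$ generate $G$ irredundantly. If $n\leq2$, give the pairs
$[x_i]$ distinct colors from $\{3,4\}$. They are color classes of the
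completion, which is exact by Corollary~\ref{cor:completion}.

For $n\geq3$ we prove by induction that the coloring can be chosen with a
generating color class. Lemma~\ref{lem:three} is the case $n=3$. For
$n\geq4$, put
\[
 H=\langle x_1,\dots,x_{n-1}\rangle,\qquad b=x_n,\qquad
 U=\{x_1,\dots,x_{n-1},x_1x_2\}.
\]
By irredundance, $\langle b\rangle$ and the subgroups $\langle u,b\rangle$
with $u\in U$ are all distinct. (For instance,
$x_1x_2\in\langle x_i,b\rangle$ would make $x_j$ redundant for
$j\in\{1,2\}\setminus\{i\}$.) By \eqref{eq:box}, $[b]$ and the boxes $Q(u,b)$
are then pairwise disjoint. They also miss $H$, since $U\subseteq H$ and
$b\notin H$. Assign colors on
\[
 K=H\cup[b]\cup\bigcup_{u\in U}Q(u,b)
\]
as follows. On $H$ use the inductive coloring, with the colors named so that
class $4$ generates $H$. Give $[b]$ color $3$. In each $Q(u,b)$ give the key
one of the colors $1,2$ and the rest of the box the other, in such a way that
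$ub$ receives color $1$. Let $C$ be the completion.

Color $4$ is not used outside $H$, so $H=\langle C_4\rangle$ is visible. Every
rooted symmetry thus restricts to a rooted symmetry of the exact coloring of
$H$, and $H$ is resolved. Next, $[b]=C_3\setminus H$ is visible. Hence each box
$Q(u,b)$ is visible, as is its key, which is its intersection with $C_1$ or
$C_2$. So $K$ is resolved, and $C$ is exact by
Corollary~\ref{cor:completion}.

Finally, $\langle C_1\rangle$ contains $Ub$. It therefore contains
$x_1=(x_1x_2b)(x_2b)^{-1}$, then $b$, and then every $x_i$. This completes the
induction.
\end{proof}

\subsection{Groups that are not finitely generated}
The \emph{parity} of an ordinal $\lambda+m$, where $\lambda$ is zero or a limit
and $m$ is finite, is that of $m$.

\begin{proposition}[Generators as parity errors]\label{prop:nonfg}
Every group that is not finitely generated has an exact coloring with values
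in $\{1,2,3,4\}$.
\end{proposition}

\begin{proof}
Let $G$ be such a group and put $\kappa=|G|$. No set of fewer than $\kappa$
elements generates $G$: this is the hypothesis if $\kappa$ is countable, and
follows by counting words otherwise.

\emph{The chain.}
Put $G_0=\{e\}$. By adjoining finitely many elements one at a time, choose
finitely generated subgroups $G_1<G_2$ with
\[
 |G_1|\geq5,\qquad [G_2:G_1]\geq10;
\]
either number may be infinite. Let $E$ be the set of even ordinals $\alpha$
with $2\leq\alpha<\kappa$. Enumerate $G=\{g_\alpha:\alpha\in E\}$, and put
$g_\alpha=e$ for odd $\alpha$. For $2\leq\alpha<\kappa$ choose recursively
\[
 y_\alpha\notin\langle G_\alpha,g_\alpha\rangle,\qquad
 G_{\alpha+1}=\langle G_\alpha,g_\alpha,y_\alpha\rangle,
\]
taking unions at limits. The choice is possible because each $G_\alpha$ is
generated by fewer than $\kappa$ elements. The \emph{layers}
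$L_\alpha=G_{\alpha+1}\setminus G_\alpha$ $(\alpha<\kappa)$ are nonempty and
symmetric, and they partition $G\setminus\{e\}$. Moreover,
\begin{equation}\label{eq:layers}
 hL_\alpha=L_\alpha h=L_\alpha\qquad(h\in G_\alpha).
\end{equation}
In particular, a product of elements from two different layers lies in the
higher one.

\emph{The coloring.}
For $\alpha\in E$, let $T_\alpha=[y_\alpha]\cup[g_\alpha y_\alpha]$, a subset
of $L_\alpha$ with at most four elements. The union $T$ of these sets is
symmetric and generates $G$. Let $M$ be the set given by
Lemma~\ref{lem:greedy} for $K=T$, and let $\Pi$ be the union of the odd
layers. Put
\[
 B=\Pi\cup T,\qquad D=M\cup\bigcup_{\alpha\in E}[y_\alpha],\qquad
 C=1+\mathbf 1_B+2\cdot\mathbf 1_D .
\]
Both $B$ and $D$ are unions of color classes, so they are visible. Note that
$B\cap G_1=\varnothing$ and that $B\cap L_\alpha=T_\alpha$ for $\alpha\in E$.

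\emph{Recovering $G_1$.}
Call $W\subseteq G$ a \emph{clique} if $uv^{-1}\in B$ for all distinct
$u,v\in W$. We claim that
\begin{equation}\label{eq:clique}
 G_1=\{g\in G\setminus B:\ B\setminus Bg\text{ contains no clique of size }9\}.
\end{equation}
Let $g\in G_1$. Then $\Pi g=\Pi$ by \eqref{eq:layers}, so
$B\setminus Bg\subseteq T$. Given a finite nonempty clique $W\subseteq T$,
choose $w\in W$ in the highest layer $L_\alpha$ that $W$ meets. Each $u\in W$
in a lower layer satisfies $uw^{-1}\in B\cap L_\alpha=T_\alpha$. Hence
$W\subseteq T_\alpha\cup T_\alpha w$ and $|W|\leq8$.

Now let $g\notin B\cup G_1$, so that $g\in L_\alpha$ for some $\alpha\in E$.
Since $L_1g^{-1}\subseteq L_\alpha$, at most four elements of $L_1$ lie in
$Bg$. The layer $L_1\subseteq B$ contains nine cosets $G_1u$, each with at
least five elements. Choose a point outside $Bg$ in each of them. Any two
distinct chosen points $u,v$ satisfy $uv^{-1}\in G_2\setminus G_1\subseteq B$,
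so they form a clique of size $9$ in $B\setminus Bg$.

This proves \eqref{eq:clique}. A rooted symmetry $F$ preserves $B$ and the
cliques, and satisfies $F(Bg)=BF(g)$. Hence $G_1$ is visible.

\emph{Recovering parity.}
If $g\in\Pi$, then $G_1g\subseteq\Pi$. If $g\in T_\alpha$, then $G_1g$
consists of at least five elements of $L_\alpha$, so it is not contained in
$B$. Therefore
\[
 \Pi=\{g:G_1g\subseteq B\}=G\setminus\bigl(G_1(G\setminus B)\bigr)
\]
is visible.

\emph{Recovering the layers.}
We show by induction that every $G_\alpha$ is visible; again only successor
steps need an argument. Suppose that $G_\alpha$ is visible. Among the layers
$L_\beta$ with $\beta\geq\alpha$, let $X$ be the union of those with the
parity of $\alpha$, and $Y$ the union of the others. These two sets are
$\Pi\setminus G_\alpha$ and $G\setminus(\Pi\cup G_\alpha)$ in some order, so
they are visible. By \eqref{eq:layers}, every element of $YX$ lies in a layer
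above $L_\alpha$. Conversely, if $x\in X\setminus L_\alpha$, then $x$ lies in
a layer above $L_{\alpha+1}$, and any $y\in L_{\alpha+1}$ gives
$x=y(y^{-1}x)\in YX$. Thus $L_\alpha=X\setminus YX$ is visible, and so is
$G_{\alpha+1}$.

\emph{Recovering the generators.}
For $\alpha\in E$, the sets $T_\alpha=B\cap L_\alpha$ and
$[y_\alpha]=T_\alpha\cap D$ are now visible. As $T_\alpha$ consists of at most
two inverse pairs, it is resolved. Hence $T$ is resolved and $M=D\setminus T$
is visible. By Lemma~\ref{lem:greedy}, $C$ is exact.
\end{proof}

\section{Sharpness and metrics}\label{sec:sharp}

\begin{lemma}[Three colors do not suffice]\label{lem:sharp}
No coloring of $\F_3^2$ or of $\F_2^3$ with at most three colors is exact.
\end{lemma}

\begin{proof}
A linear bijection $\theta$ with $C\circ\theta=C$ is a rooted symmetry. In
each case we find one that moves an inverse pair.

The group $\F_3^2$ has four nonzero inverse pairs, so two of them, say $[u]$
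and $[v]$, share a color. The vectors $u,v$ form a basis. The linear map
exchanging them fixes the other two pairs $[u+v]$ and $[u-v]$, so it preserves
$C$, and it moves $[u]$.

For $\F_2^3$, name the colors $(0,0),(1,0),(0,1)\in\F_2^2$. The map
\[
 \lambda\longmapsto\sum_{x\neq0}\lambda(x)\,C(x)
\]
is linear from the three-dimensional dual space to $\F_2^2$, so it vanishes at
some $\lambda\neq0$. On the four points with $\lambda(x)=1$, the colors $(1,0)$
and $(0,1)$ then each occur an even number of times, and hence so does
$(0,0)$. These points therefore split into monochromatic pairs $\{p,q\}$ and
$\{r,s\}$. The four points of an affine plane over $\F_2$ sum to zero, so
$p+q=r+s$. The linear map $x\mapsto x+\lambda(x)(p+q)$ exchanges $p$ with $q$
and $r$ with $s$, and fixes all other vectors. It preserves $C$ and moves
$[p]=\{p\}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
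Propositions~\ref{prop:fg} and~\ref{prop:nonfg} give an exact coloring $C$
with values in $\{1,2,3,4\}$, and Lemma~\ref{lem:sharp} gives the two lower
bounds.

Take distinct $\mu_1,\dots,\mu_4\in[1,2]$. Put $d(x,x)=0$, and
$d(x,y)=\mu_{C(xy^{-1})}$ for $x\neq y$. This function is symmetric and
satisfies $d(xg,yg)=d(x,y)$. Because its nonzero values lie in $[1,2]$, it
obeys the triangle inequality, is bounded and uniformly discrete, and has only
eventually constant Cauchy sequences. Its group of bijective isometries is
$\Aut_C(G)=\Xi(G)$. Conversely, a right-invariant metric $d$ with $m$ values
and isometry group $\Xi(G)$ yields the exact coloring $g\mapsto d(g,e)$ with
$m-1$ colors. So $\Cyc{2}^3$ and $\Cyc{3}^2$ require five values.
\end{proof}

\end{document}
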